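\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.12in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccot}{arccot}

\title[Convexity for the special Lagrangian equation]
{Convexity and a Brunn--Minkowski inequality for the special Lagrangian equation: the sharp range of phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension $n\geq2$, the phases $\Theta\in(0,n\pi/2)$ for which the zero-boundary solution of the special Lagrangian equation has convex sublevel sets on all smooth bounded uniformly convex domains. This happens exactly when $\Theta\leq\pi/2$ or $\Theta\geq(n-1)\pi/2$. For the deformed Hermitian Yang--Mills equation in $\CC^n$, it happens exactly when $\Theta\leq\pi/2$. For $\Theta\leq\pi/2$ we prove that $-\sqrt{-u}$ is convex and establish the associated Brunn--Minkowski inequality, with its equality cases. This range is subcritical when $n\geq4$, and the proofs require no regularity of the viscosity solution beyond continuity.
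\end{abstract}

\maketitle

\section{Introduction}

In 1971, Makar-Limanov \cite{ML} proved that the solution of $\Delta u=1$ which vanishes on the boundary of a convex planar domain $\Omega$ has convex sublevel sets, and in fact that $-\sqrt{-u}$ is convex. The same holds in $\R^n$; see Kennington \cite{Ke}. Borell \cite{Bo} proved the companion Brunn--Minkowski inequality: the torsional rigidity $\int_\Omega(-u)\,dx$, raised to the power $1/(n+2)$, is concave under Minkowski addition. Its equality cases were determined by Colesanti \cite{Co}.

The torsion equation is the linearization, at small phase, of the \emph{special Lagrangian equation} of Harvey and Lawson \cite{HL82}. For a real symmetric or Hermitian matrix $M$ with eigenvalues $\lambda_1,\dots,\lambda_n$, put
\[
\vartheta(M)=\sum_{j=1}^n\arctan\lambda_j .
\]
The equation $\vartheta(D^2u)=\Theta$ says that the graph of $Du$ is a special Lagrangian submanifold of $\CC^n$ with phase $\Theta$. Replacing the real Hessian by the complex one gives the \emph{deformed Hermitian Yang--Mills equation}; see \cite{JY,CPW}. We treat the two equations together:
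\begin{align*}
&\text{\emph{real case}:}&& N=n,&& F(D^2u)=\vartheta(D^2u),\\
&\text{\emph{complex case}:}&& N=2n,\quad \R^N=\CC^n,&& F(D^2u)=\vartheta\bigl(4u_{z_j\bar z_k}\bigr).
\end{align*}
The factor $4$ can be removed by rescaling $u$. Throughout, $n\geq2$, and convexity means real convexity. Given a smooth bounded uniformly convex domain $\Omega\subset\R^N$, we study
\begin{equation}\label{eq:main}
\begin{cases}
F(D^2u)=\Theta&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\qquad 0<\Theta<\frac{n\pi}2 .
\end{equation}
Negative phases reduce to this problem by changing the sign of $u$, and $u\equiv0$ for $\Theta=0$.

The Dirichlet theory began with Caffarelli, Nirenberg and Spruck \cite{CNS}. By a theorem of Harvey and Lawson \cite{HL09}, problem \eqref{eq:main} has a unique continuous viscosity solution for every phase. The nature of the equation changes at the critical phase $(n-2)\pi/2$. At and above this value the set $\{\vartheta\geq\Theta\}$ is convex, by a lemma of Yuan \cite{Yu06}, and in the real case the interior Hessian estimates of Wang and Yuan \cite{WY14} hold. Below it this convexity is lost, and viscosity solutions may be singular \cite{NV,WY13} or even fail to be $C^1$ \cite{MS}.

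The question addressed here is for which pairs $(n,\Theta)$ the solution of \eqref{eq:main} has convex sublevel sets on every such domain. In the real case the answer is immediate when $\Theta\geq(n-1)\pi/2$, since the equation then forces $u$ to be convex. Zhang and Zhou \cite{ZZ} established power convexity in the plane. For $(n,\Theta)=(3,\pi/2)$ the equation is $\sigma_2(D^2u)=1$, and the convexity of $-\sqrt{-u}$ is due to Ma and Xu \cite{MX}; see also Salani \cite{Sa}. Qiu \cite{Qi} recently constructed counterexamples for $n=3$ and every $\Theta\in(\pi/2,\pi)$. In the complex case, $(n,\Theta)=(2,\pi/2)$ is the complex Monge--Amp\`ere equation, for which we refer to \cite{ZZ2}; the complex $2$-Hessian eigenvalue is treated in \cite{CLM}. To our knowledge, all other cases were open. They include every subcritical phase and, in the real case with $n\geq4$, every phase below $(n-1)\pi/2$.

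We settle all of them. The threshold for the positive result is $\pi/2$, independently of the dimension.

\begin{theorem}\label{thm:convex}
Let $0<\Theta\leq\pi/2$, let $\Omega\subset\R^N$ be a smooth bounded uniformly convex domain, and let $u$ be the viscosity solution of \eqref{eq:main}, in the real or the complex case. Then
\[
-\sqrt{-u}\quad\text{is convex in }\Omega ,
\]
and no level set $\{u=c\}$ with $c>\min u$ contains a segment. Except in the real case with $(n,\Theta)=(2,\pi/2)$, where $u$ itself is convex, no exponent larger than $1/2$ works for all $\Omega$.
\end{theorem}

Define the \emph{torsional rigidity of phase $\Theta$} by
\[
\tau_\Theta(\Omega)=\int_\Omega(-u)\,dx .
\]
It is homogeneous of degree $N+2$.

\begin{theorem}\label{thm:bm}
Let $0<\Theta\leq\pi/2$ and $0<t<1$. Let $\Omega_0,\Omega_1\subset\R^N$ be smooth bounded uniformly convex domains, and set $\Omega_t=(1-t)\Omega_0+t\Omega_1$. The corresponding solutions of \eqref{eq:main} satisfy
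\begin{equation}\label{eq:pointwise}
\sqrt{-u_t\bigl((1-t)x_0+tx_1\bigr)}\geq(1-t)\sqrt{-u_0(x_0)}+t\sqrt{-u_1(x_1)}
\end{equation}
for all $x_0\in\overline{\Omega}_0$ and $x_1\in\overline{\Omega}_1$. Moreover,
\begin{equation}\label{eq:bm}
\tau_\Theta(\Omega_t)^{1/(N+2)}\geq(1-t)\tau_\Theta(\Omega_0)^{1/(N+2)}+t\,\tau_\Theta(\Omega_1)^{1/(N+2)},
\end{equation}
with equality if and only if $\Omega_0$ and $\Omega_1$ are homothetic.
\end{theorem}

\begin{corollary}\label{cor:urysohn}
For $0<\Theta\leq\pi/2$, balls maximize $\tau_\Theta$ among smooth bounded uniformly convex domains of prescribed mean width.
\end{corollary}

The method comes from the work of Li, Ma, Qiu and Salani \cite{LMQS} on the $2$-Hessian equation. They evaluate the operator at $A^{-1}-p\otimes p$, clear the inverse by multiplying by $\det A$, and recognize a hyperbolic polynomial in the result. This supplies the inverse convexity required by the convex-envelope method of Alvarez, Lasry and Lions \cite{ALL}. We apply their idea to the complex determinant $\det(I+iM)$. Clearing the inverse turns the condition $\vartheta(A^{-1}-p\otimes p)\leq\Theta$ into the condition that an affine function of $A$ has phase at least
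\[
\frac{n\pi}2-\Theta-\arctan|p|^2 .
\]
This phase is supercritical for all $p$ precisely when $\Theta\leq\pi/2$. Since our solutions are only known to be continuous, we carry out the envelope argument on Legendre transforms, where it reduces to mollification.

The next theorem shows that the threshold is sharp. For $n=3$ in the real case it recovers the theorem of \cite{Qi}.

\begin{theorem}\label{thm:failure}
Assume that $\pi/2<\Theta<(n-1)\pi/2$ in the real case, or that $\pi/2<\Theta<n\pi/2$ in the complex case. Then there is a smooth bounded uniformly convex domain on which the solution of \eqref{eq:main} has a nonconvex sublevel set.
\end{theorem}

As in the $3$-Hessian counterexample of \cite{LMQS}, the domain is stretched in slow directions. We also compress it in one direction, which allows all the barriers to be quadratic polynomials. Together, the theorems give the following classification.

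\begin{corollary}\label{cor:classification}
Let $n\geq2$ and $0<\Theta<n\pi/2$. The following are equivalent.
\begin{enumerate}
\item On every smooth bounded uniformly convex domain, the solution of \eqref{eq:main} has convex sublevel sets.
\item On every such domain, $-\sqrt{-u}$ is convex.
\item Either $\Theta\leq\pi/2$, or we are in the real case and $\Theta\geq(n-1)\pi/2$.
\end{enumerate}
\end{corollary}

Section~\ref{sec:prelim} collects the facts we need about hyperbolic polynomials and viscosity solutions. Section~\ref{sec:matrix} contains the matrix convexity theorem. Theorem~\ref{thm:convex} is proved in Section~\ref{sec:convex}, and Theorem~\ref{thm:bm} and Corollary~\ref{cor:urysohn} in Section~\ref{sec:bm}. In Section~\ref{sec:failure} we construct the counterexamples and complete the classification.

\section{Preliminaries}\label{sec:prelim}

We write $S^N$ for the real symmetric $N\times N$ matrices and $\mathcal H^n$ for the Hermitian $n\times n$ matrices. Their positive definite cones are $S^N_{++}$ and $\mathcal H^n_{++}$, and $\|\cdot\|$ is the operator norm.

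In the real case, $F(H)=\vartheta(H)$ for $H\in S^N$. In the complex case, let $J$ be multiplication by $i$ on $\R^{2n}$ and put
\[
H^{\CC}=H+J^THJ .
\]
This symmetric matrix commutes with $J$, so we regard it as an element of $\mathcal H^n$. Then $F(H)=\vartheta(H^{\CC})$. In both cases, Weyl's eigenvalue inequalities give
\begin{gather}
F(H)\leq F(H')\ \text{ if }H\leq H',\qquad F(H)<F(H+tI)\ \text{ if }t>0,\label{eq:monotone}\\
|F(H)-F(H')|\leq N\|H-H'\|.\label{eq:lipschitz}
\end{gather}
The operator is invariant under the group $\mathcal G=O(n)$ in the real case and $\mathcal G=U(n)$ in the complex case. Each group acts transitively on the unit sphere of $\R^N$.

For $M\in\mathcal H^n$ we also use the complementary phase
\[
\Phi(M)=\frac{n\pi}2-\vartheta(M)=\sum_{j=1}^n\arccot\lambda_j\in(0,n\pi).
\]
Thus $\vartheta(M)$ is an argument of $\det(I+iM)$, and $\Phi(M)$ is an argument of $\det(M+iI)$.

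\subsection{Hyperbolic polynomials}

A homogeneous real polynomial $Q$ on a finite-dimensional real vector space is \emph{hyperbolic} with respect to $e$ if $Q(e)>0$ and all roots of $t\mapsto Q(x+te)$ are real, for every $x$.

\begin{theorem}[G{\aa}rding \cite{Ga}]\label{thm:garding}
If $Q$ is hyperbolic with respect to $e$, then the cone
\[
\Gamma_Q=\{x: Q(x+te)\neq0\text{ for all }t\geq0\}
\]
is convex.
\end{theorem}

\subsection{Viscosity solutions}

A continuous function $u$ is a \emph{supersolution} of $F(D^2u)=\Theta$ if $F(D^2\psi(x))\leq\Theta$ whenever $\psi\in C^2$ and $u-\psi$ has a local minimum at $x$. A \emph{subsolution} satisfies the reverse inequality at local maxima, and a \emph{solution} has both properties. We use the theory of \cite{HL09} for the Dirichlet set $\{F\geq\Theta\}$, whose interior is $\{F>\Theta\}$ by \eqref{eq:monotone}.

\begin{theorem}[Harvey--Lawson \cite{HL09}]\label{thm:HL}
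Let $|\Theta|<n\pi/2$ and let $\Omega\subset\R^N$ be a bounded domain.
\begin{enumerate}
\item If $\underline u,\overline u\in C(\overline\Omega)$ are a subsolution and a supersolution in $\Omega$, and $\underline u\leq\overline u$ on $\partial\Omega$, then $\underline u\leq\overline u$ in $\Omega$.
\item If $\Omega$ is smooth and uniformly convex, then there is a unique solution in $C(\overline\Omega)$ with any prescribed continuous boundary values.
\end{enumerate}
\end{theorem}

Denote the solution of \eqref{eq:main} by $u_\Omega$. Since $F(0)=0<\Theta$, comparison gives $u_\Omega\leq0$. Comparison and uniqueness then give
\begin{equation}\label{eq:scaling}
u_{\Omega'}\leq u_\Omega\ \text{ in }\Omega\subset\Omega',
\qquad
u_{\kappa R\Omega+y}(\kappa Rx+y)=\kappa^2u_\Omega(x),
\end{equation}
for $\kappa>0$, $R\in\mathcal G$ and $y\in\R^N$. Let $a_\Theta>0$ satisfy $F(a_\Theta I)=\Theta$. For every ball $B_\rho(y)\subset\Omega$, the first part of \eqref{eq:scaling} reads
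\begin{equation}\label{eq:ball}
u_\Omega(x)\leq\frac{a_\Theta}2\bigl(|x-y|^2-\rho^2\bigr)\qquad\text{in }B_\rho(y).
\end{equation}
In particular, $u_\Omega<0$ in $\Omega$.

We also use two standard facts from \cite{Sc}: smooth bounded uniformly convex domains are closed under Minkowski combinations, and their closures are dense among compact convex sets.

\section{The matrix convexity property}\label{sec:matrix}

For $p\in\R^N$ and $\Theta>0$, define
\begin{equation}\label{eq:cone}
\mathcal C(p,\Theta)=\bigl\{(A,s)\in S^N_{++}\times(0,\infty): F(sA^{-1}-p\otimes p)\leq\Theta\bigr\}.
\end{equation}

\begin{theorem}\label{thm:matrix}
In both the real and the complex case, $\mathcal C(p,\Theta)$ is convex whenever
\begin{equation}\label{eq:range}
\Theta+\arctan|p|^2<\pi .
\end{equation}
\end{theorem}

We divide the proof into four steps.

\medskip
\noindent\textbf{STEP 1:} \emph{clearing the inverse.}

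The following identity is in the spirit of the Lewy rotation used by Yuan \cite{Yu02}.

\begin{lemma}\label{lem:identity}
Let $P\in\mathcal H^n$ and $T=(I+P^2)^{1/2}$. For every $A\in\mathcal H^n_{++}$,
\begin{equation}\label{eq:identity}
\vartheta(A^{-1}-P)+\vartheta(P)=\Phi(TAT-P).
\end{equation}
\end{lemma}

\begin{proof}
The matrices $T$ and $P$ commute, and $T^2=(I+iP)(I-iP)$. Hence
\[
T^{-1}(TAT-P+iI)T^{-1}=A+i(I+iP)T^{-2}=A+i(I-iP)^{-1}.
\]
Multiplying on the left by $I-iP$ and on the right by $A^{-1}$ produces $I+i(A^{-1}-P)$. Taking determinants, we obtain
\[
(\det T)^2\det A\,\det\bigl(I+i(A^{-1}-P)\bigr)=\det(I-iP)\det(TAT-P+iI).
\]
Since $(\det T)^2\det A>0$, comparing arguments proves \eqref{eq:identity} modulo $2\pi$. Both sides of \eqref{eq:identity} are continuous on the connected set $\mathcal H^n_{++}$, so their difference is constant. Both tend to $0$ along $A=tI$ as $t\to\infty$.
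\end{proof}

\medskip
\noindent\textbf{STEP 2:} \emph{the hyperbolic polynomial.}

The next statement is the convexity of supercritical level sets \cite[Lemma~2.1]{Yu06}. We include a proof by hyperbolicity, which applies directly to Hermitian matrices.

\begin{lemma}\label{lem:supercritical}
For $0<c<\pi$, the set $\{M\in\mathcal H^n:\Phi(M)\leq c\}$ is convex.
\end{lemma}

\begin{proof}
On the real vector space $\mathcal H^n\times\R$, consider the homogeneous polynomial of degree $n$
\[
Q(M,r)=-\operatorname{Im}\bigl(e^{-ic}\det(M+irI)\bigr).
\]
We have $Q(M,0)=\sin c\,\det M$. Thus $Q(I,0)>0$, and $t\mapsto Q(M+tI,0)$ has only real roots.

For $r\neq0$, the function $\beta(t)=\Phi\bigl((M+tI)/|r|\bigr)$ decreases strictly from $n\pi$ to $0$ as $t$ runs over $\R$. If $r>0$, then $Q(M+tI,r)$ is a positive multiple of $\sin(c-\beta(t))$. It vanishes at the $n$ points where $\beta=c+k\pi$, $0\leq k\leq n-1$. If $r<0$, it is a positive multiple of $\sin(c+\beta(t))$, and vanishes at the $n$ points where $\beta=k\pi-c$, $1\leq k\leq n$. Therefore $Q$ is hyperbolic with respect to $(I,0)$.

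For $r=1$, the largest root is the one at which $\beta=c$. Hence $(M,1)\in\Gamma_Q$ if and only if $\Phi(M)<c$, and $\{\Phi<c\}$ is convex by Theorem~\ref{thm:garding}. Intersecting the sets $\{\Phi<c'\}$ over $c<c'<\pi$ gives the assertion.
\end{proof}

\medskip
\noindent\textbf{STEP 3:} \emph{the slice $s=1$.}

Let $P=p\otimes p$ in the real case and $P=(p\otimes p)^{\CC}$ in the complex case. As an element of $\mathcal H^n$, the matrix $P$ has eigenvalues $|p|^2,0,\dots,0$, so $\vartheta(P)=\arctan|p|^2$. By Lemma~\ref{lem:identity},
\begin{align*}
\mathcal K&:=\{B\in\mathcal H^n_{++}:\vartheta(B^{-1}-P)\leq\Theta\}\\
&\phantom{:}=\{B\in\mathcal H^n_{++}:\Phi(TBT-P)\leq\Theta+\arctan|p|^2\}.
\end{align*}
The map $B\mapsto TBT-P$ is affine. Thus \eqref{eq:range} and Lemma~\ref{lem:supercritical} show that $\mathcal K$ is convex. Moreover, $B\in\mathcal K$ and $B'\geq B$ imply $B'\in\mathcal K$.

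We claim that $\mathcal C_1=\{A:(A,1)\in\mathcal C(p,\Theta)\}$ is convex. In the real case, $\mathcal C_1=\mathcal K\cap S^n$, and we are done. In the complex case, $A\in\mathcal C_1$ if and only if $\Psi(A)\in\mathcal K$, where
\[
\Psi(A)=\bigl((A^{-1})^{\CC}\bigr)^{-1}=\bigl(A^{-1}+(J^TAJ)^{-1}\bigr)^{-1}.
\]
This is a parallel sum in the sense of \cite{AD}. Completing the square gives
\[
\langle\Psi(A)\xi,\xi\rangle=\min_{\eta+\zeta=\xi}\bigl(\langle A\eta,\eta\rangle+\langle AJ\zeta,J\zeta\rangle\bigr),
\]
which is a minimum of linear functions of $A$. Consequently,
\[
\Psi\bigl((1-t)A_0+tA_1\bigr)\geq(1-t)\Psi(A_0)+t\Psi(A_1),\qquad 0\leq t\leq1.
\]
The claim now follows from the two properties of $\mathcal K$.

\medskip
\noindent\textbf{STEP 4:} \emph{conclusion.}

A pair $(A,s)$ lies in $\mathcal C(p,\Theta)$ exactly when $s>0$ and $A/s\in\mathcal C_1$. Hence $\mathcal C(p,\Theta)$ is the cone over the convex set $\mathcal C_1\times\{1\}$. This proves Theorem~\ref{thm:matrix}.\qed

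\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}

Throughout this section $0<\Theta\leq\pi/2$. We first show that the Legendre transform of $-\sqrt{-2u}$ satisfies a convex differential inclusion almost everywhere. We then average this inclusion and transform back to obtain a supersolution. Convexity follows by comparison.

\subsection{The Legendre transform}

Let $u=u_\Omega$, and set
\begin{equation}\label{eq:vg}
v=-\sqrt{-2u},\qquad g(p)=\max_{x\in\overline\Omega}\bigl(p\cdot x-v(x)\bigr),\quad p\in\R^N.
\end{equation}
The function $g$ is convex and globally Lipschitz, whether or not $v$ is convex. By Alexandrov's theorem it has a second-order Taylor expansion almost everywhere. Its pointwise Hessian $D^2g$ is the density of the absolutely continuous part of its distributional Hessian, and the singular part is positive semidefinite; see \cite[Chapter~6]{EG}. Let $h_\Omega$ be the support function of $\Omega$.

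\begin{lemma}\label{lem:boundary}
The maximum in \eqref{eq:vg} is attained only at interior points. For every unit vector $\omega$,
\begin{equation}\label{eq:asymptotic}
g(r\omega)-r\,h_\Omega(\omega)\longrightarrow0\qquad\text{as }r\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\partial\Omega$ have inner unit normal $\nu$. Applying \eqref{eq:ball} to an interior tangent ball of radius $\rho$ gives
\[
v(x+r\nu)\leq-\sqrt{a_\Theta\rho r}\qquad(0<r<\rho).
\]
Since $v(x)=0$, the point $x$ cannot be a maximizer for any $p$.

Next, let $x_r$ be a maximizer for $p=r\omega$. Testing with boundary points shows that $g(r\omega)\geq rh_\Omega(\omega)$. Hence
\[
0\leq g(r\omega)-rh_\Omega(\omega)=|v(x_r)|-r\bigl(h_\Omega(\omega)-\omega\cdot x_r\bigr)\leq|v(x_r)|.
\]
It follows that $\operatorname{dist}(x_r,\partial\Omega)\leq h_\Omega(\omega)-\omega\cdot x_r\leq\|v\|_\infty/r$. Therefore $v(x_r)\to0$, which proves \eqref{eq:asymptotic}.
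\end{proof}

\begin{lemma}\label{lem:inclusion}
For almost every $p\in\R^N$ and every $\delta>0$,
\[
\bigl(D^2g(p)+\delta I,\ g(p)-p\cdot Dg(p)\bigr)\in\mathcal C(p,\Theta).
\]
\end{lemma}

\begin{proof}
Let $g$ have a second-order expansion at $p$. Every maximizer in \eqref{eq:vg} is a subgradient of $g$, so the maximizer is $x=Dg(p)$. By Lemma~\ref{lem:boundary}, $x\in\Omega$, and
\[
s:=g(p)-p\cdot x=-v(x)>0 .
\]
Put $A=D^2g(p)+\delta I>0$. For small $q$,
\[
g(p+q)\leq g(p)+x\cdot q+\tfrac12\langle Aq,q\rangle .
\]
For $y$ near $x$, insert $q=A^{-1}(y-x)$ in the inequality $v(y)\geq(p+q)\cdot y-g(p+q)$. We obtain
\[
v(y)\geq\phi(y):=v(x)+p\cdot(y-x)+\tfrac12\langle A^{-1}(y-x),y-x\rangle .
\]
The function $r\mapsto-r^2/2$ is increasing for $r<0$. Thus $-\phi^2/2$ touches $u=-v^2/2$ from below at $x$. Its Hessian there is $sA^{-1}-p\otimes p$, and the supersolution property of $u$ proves the lemma.
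\end{proof}

\subsection{Averaging the inclusion}

\begin{proposition}\label{prop:envelope}
Let $\Omega_0,\Omega_1$ be smooth bounded uniformly convex domains, let $0<t<1$, and set $\Omega_t=(1-t)\Omega_0+t\Omega_1$. Let $v_i,g_i$ be the functions \eqref{eq:vg} associated with $\Omega_i$. Define
\[
G=(1-t)g_0+tg_1,\qquad w(x)=\sup_{p\in\R^N}\bigl(p\cdot x-G(p)\bigr).
\]
Then, for $x_0\in\Omega_0$, $x_1\in\Omega_1$ and $x=(1-t)x_0+tx_1$,
\begin{equation}\label{eq:sandwich}
v_t(x)\leq w(x)\leq(1-t)v_0(x_0)+tv_1(x_1).
\end{equation}
\end{proposition}

\begin{proof}
The second inequality follows from $g_i(p)\geq p\cdot x_i-v_i(x_i)$. Also $w\geq-G(0)$. Hence $w$ is finite, convex, continuous and negative in $\Omega_t$.

Let $\bar x\in\partial\Omega_t$ have outer unit normal $\omega$. For every $r>0$,
\[
\liminf_{x\to\bar x}w(x)\geq r\,h_{\Omega_t}(\omega)-G(r\omega).
\]
Support functions are Minkowski linear, so the right-hand side tends to $0$ by \eqref{eq:asymptotic}. Thus $\widehat u=-w^2/2$ extends continuously by zero to $\partial\Omega_t$. We shall prove that $\widehat u$ is a supersolution. Comparison then gives $u_{\Omega_t}\leq\widehat u$, which is the first inequality in \eqref{eq:sandwich}.

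\smallskip
\emph{Step 1: a fixed convex cone.}
Let $\psi\in C^2$ touch $\widehat u$ from below at $x_*\in\Omega_t$. After subtracting $|x-x_*|^4$, we may assume that the contact is strict. Then $\phi=-\sqrt{-2\psi}$ touches $w$ strictly from below at $x_*$. With $p_*=D\phi(x_*)$, we have
\begin{equation}\label{eq:psi}
D^2\psi(x_*)=-\phi(x_*)D^2\phi(x_*)-p_*\otimes p_* .
\end{equation}
Since $\Theta\leq\pi/2$, we can fix $\Theta'$ with
\[
\Theta<\Theta'<\pi-\arctan|p_*|^2 .
\]
The cone $\mathcal C_*=\mathcal C(p_*,\Theta')$ is convex by Theorem~\ref{thm:matrix}. By \eqref{eq:lipschitz}, there is a neighborhood $U$ of $p_*$ such that $\mathcal C(p,\Theta)\subset\mathcal C_*$ for all $p\in U$. Apply Lemma~\ref{lem:inclusion} to $g_0$ and $g_1$ and take the convex combination. For every $\delta>0$, this gives
\begin{equation}\label{eq:G-inclusion}
\bigl(D^2G(p)+\delta I,\ G(p)-p\cdot DG(p)\bigr)\in\mathcal C_*\qquad\text{for a.e. }p\in U.
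\end{equation}

\smallskip
\emph{Step 2: smooth approximation.}
Let $\eta_\delta$ be a nonnegative even mollifier supported in $B_\delta$, and put
\[
G_\delta(p)=(G*\eta_\delta)(p)+\frac\delta2|p|^2 .
\]
This function is smooth, with $D^2G_\delta\geq\delta I$. Its Legendre transform $w_\delta$ is therefore smooth and convex on $\R^N$.

Jensen's inequality gives $G_\delta\geq G$, so $w_\delta\leq w$. On the other hand, $G_\delta\to G$ pointwise, so $\liminf w_\delta(x)\geq p\cdot x-G(p)$ for every $p$. Hence $w_\delta\to w$ pointwise in $\Omega_t$, and locally uniformly by convexity.

For small $\delta$, the function $w_\delta-\phi$ consequently has a local minimum at a point $x_\delta$, with $x_\delta\to x_*$. At this point,
\begin{equation}\label{eq:contact}
p_\delta:=Dw_\delta(x_\delta)=D\phi(x_\delta)\longrightarrow p_*,
\qquad
D^2\phi(x_\delta)\leq D^2w_\delta(x_\delta)=D^2G_\delta(p_\delta)^{-1}.
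\end{equation}

\smallskip
\emph{Step 3: passage to the limit.}
Define
\[
(A_\delta,s_\delta)=\int\bigl(D^2G(p)+\delta I,\ G(p)-p\cdot DG(p)\bigr)\eta_\delta(p_\delta-p)\,dp .
\]
In finite dimensions, the mean of an integrable function with values in a convex set belongs to that set. Since $B_\delta(p_\delta)\subset U$ for small $\delta$, \eqref{eq:G-inclusion} gives $(A_\delta,s_\delta)\in\mathcal C_*$.

The singular part of the Hessian of $G$ is positive semidefinite, so $D^2G_\delta(p_\delta)\geq A_\delta>0$. By \eqref{eq:contact}, $D^2\phi(x_\delta)\leq A_\delta^{-1}$. Therefore
\begin{equation}\label{eq:approx}
F\bigl(s_\delta D^2\phi(x_\delta)-p_*\otimes p_*\bigr)\leq F\bigl(s_\delta A_\delta^{-1}-p_*\otimes p_*\bigr)\leq\Theta'.
\end{equation}
Finally, $DG$ and $p_\delta$ are bounded, whence
\[
s_\delta=G_\delta(p_\delta)-p_\delta\cdot DG_\delta(p_\delta)+O(\delta)=-w_\delta(x_\delta)+O(\delta)\longrightarrow-\phi(x_*).
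\]
Letting $\delta\to0$ in \eqref{eq:approx} and using \eqref{eq:psi}, we obtain $F(D^2\psi(x_*))\leq\Theta'$. Letting $\Theta'\downarrow\Theta$ completes the proof.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
\emph{Convexity.}
Take $\Omega_0=\Omega_1=\Omega$ and $x_0=x_1=x$ in \eqref{eq:sandwich}. Then $v=w$, so $v$ is convex.

\smallskip
\emph{Strict convexity of the sublevel sets.}
We may assume that $0\in\Omega$. The zero level $\partial\Omega$ contains no segment. Suppose that $v=c\in(\min v,0)$ on a segment with endpoints $x\pm\xi$, where $\xi\neq0$. Let $p$ be a subgradient of $v$ at $x$. Then $p\neq0$ and $p\cdot\xi=0$.

Since $\mathcal G$ is transitive on spheres, its Lie algebra contains a skew-symmetric matrix $L$ with $Lp=-\xi$. In particular, $p\cdot L\xi=|\xi|^2$. Put
\[
\Omega^r=\tfrac12\bigl(e^{rL}\Omega+e^{-rL}\Omega\bigr),
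\qquad
y_r=\tfrac12\bigl(e^{rL}(x+\xi)+e^{-rL}(x-\xi)\bigr)=x+rL\xi+O(r^2).
\]
The function $h_\Omega$ is smooth and positive on the sphere, and there $h_{\Omega^r}=h_\Omega+O(r^2)$. Hence $\Omega^r\subset\kappa\Omega$, where $\kappa=1+Cr^2$. By \eqref{eq:scaling} and \eqref{eq:sandwich},
\[
\kappa\,v(y_r/\kappa)\leq-\sqrt{-2u_{\Omega^r}(y_r)}\leq c .
\]
But the subgradient inequality gives
\[
\kappa\,v(y_r/\kappa)\geq\kappa c+p\cdot(y_r-\kappa x)=c+r|\xi|^2+O(r^2).
\]
This is a contradiction for small $r>0$.

\smallskip
\emph{Sharpness of the exponent.}
Write $x=(x_1,x')\in\R\times\R^{N-1}$. As $a\to\infty$, the number $F(\diag(0,aI))$ tends to $(n-1)\pi/2$ in the real case and to $n\pi/2$ in the complex case. Outside the excluded case this limit exceeds $\Theta$. We can therefore choose $a,b>0$ such that
\[
q(x)=\tfrac12\bigl(a|x'|^2-bx_1^2\bigr)
\]
is a subsolution. Exhaust the truncated cone $E=\{q<0,\ 0<x_1<1\}$ by an increasing sequence of smooth uniformly convex domains $\Omega_j$. By comparison, $u_{\Omega_j}$ decreases to a function $u_\infty$ with $q\leq u_\infty<0$ in $E$.

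Suppose that all the functions $(-u_{\Omega_j})^\alpha$ are concave, where $\alpha>0$. Then $(-u_\infty(x_1,0))^\alpha$ is positive and concave on $(0,1)$, so it is at least $c'x_1$ near $0$, for some $c'>0$. It is also at most $(bx_1^2/2)^\alpha$. This forces $\alpha\leq1/2$.
\end{proof}

\begin{remark}
The convexity of $-\sqrt{-u}$ holds for any solution $u\in C(\overline\Omega)$ of \eqref{eq:main} on an arbitrary bounded convex domain, when $0<\Theta\leq\pi/2$. Indeed, if smooth uniformly convex domains $\Omega_j$ exhaust $\Omega$, then comparison gives $u\leq u_{\Omega_j}\leq u+\max_{\partial\Omega_j}|u|$ in $\Omega_j$.
\end{remark}

\section{Proof of Theorem \ref{thm:bm}}\label{sec:bm}

\begin{proof}[Proof of Theorem \ref{thm:bm}]
Inequality \eqref{eq:pointwise} follows from \eqref{eq:sandwich} and continuity. To integrate it, we use the standard lifting of a concave function to a convex body. Set
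\[
K(\Omega)=\bigl\{(x,\zeta)\in\overline\Omega\times\R^2:|\zeta|\leq\sqrt{-u_\Omega(x)}\bigr\}.
\]
By Theorem~\ref{thm:convex}, this is a convex body in $\R^{N+2}$. Its volume is $\pi\tau_\Theta(\Omega)$. Inequality \eqref{eq:pointwise} yields
\[
(1-t)K(\Omega_0)+tK(\Omega_1)\subset K(\Omega_t),
\]
and \eqref{eq:bm} follows from the classical Brunn--Minkowski inequality \cite[Theorem~7.1.1]{Sc}.

If equality holds in \eqref{eq:bm}, it also holds in the classical inequality. Then $K(\Omega_0)$ and $K(\Omega_1)$ are homothetic, and so are their projections $\overline\Omega_0$ and $\overline\Omega_1$. Conversely, homothetic domains give equality by \eqref{eq:scaling}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:urysohn}]
We use the usual rotation means. Let $B$ be the centered ball with the same mean width as $\Omega$. By transitivity, $h_B$ is the Haar average of $h_{R\Omega}$ over $R\in\mathcal G$. Approximating this average uniformly by finite averages, we obtain Minkowski combinations $\Omega_j$ of domains $R\Omega$ with $\Omega_j\subset\kappa_jB$ and $\kappa_j\to1$. Repeated use of \eqref{eq:bm}, together with \eqref{eq:scaling}, gives
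\[
\tau_\Theta(\Omega)\leq\tau_\Theta(\Omega_j)\leq\kappa_j^{N+2}\tau_\Theta(B).
\]
Now let $j\to\infty$.
\end{proof}

\section{Failure for phases above \texorpdfstring{$\pi/2$}{pi/2}}\label{sec:failure}

Set $m=n-1$ in the real case and $m=n$ in the complex case. The hypothesis of Theorem~\ref{thm:failure} becomes
\begin{equation}\label{eq:bad-range}
\frac\pi2<\Theta<\frac{m\pi}2 ,
\end{equation}
which implies $m\geq2$. We split $\R^N$ into $N-m$ \emph{slow} and $m$ \emph{fast} coordinates. In the complex case, the slow coordinates are the imaginary parts and the fast ones are the real parts. In both cases, a matrix supported on the fast block satisfies
\begin{equation}\label{eq:fast}
F\bigl(\diag(0,H)\bigr)=\sum_{j=1}^m\arctan\lambda_j(H),\qquad H\in S^m .
\end{equation}
We write points as $(X,y,z)\in\R^{N-m}\times\R\times\R^{m-1}$, with $X$ slow.

\subsection{The model body}

Fix a unit vector $e\in\R^{N-m}$. Consider the two oppositely tilted discs
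\[
D_\pm=\{(\pm e,\pm z_1,z):|z|\leq1\},
\]
and let $K$ be the convex hull of $D_+\cup D_-$.

\begin{lemma}\label{lem:section}
On $K\cap\{X=0\}$ we have $|y|\leq1$ and
\[
|z|^2+z_1^2\leq2(1+y).
\]
\end{lemma}

\begin{proof}
A point of this section is the midpoint of a point of $D_+$ and a point of $D_-$. Thus
\[
z=\frac{\xi+\eta}2,\qquad y=\frac{\xi_1-\eta_1}2,\qquad|\xi|,|\eta|\leq1 .
\]
The parallelogram law gives $|z|^2+y^2\leq1$. Also $|z_1|+|y|=\max\{|\xi_1|,|\eta_1|\}\leq1$, so $|z_1|\leq1+y$. Therefore
\[
|z|^2+z_1^2\leq1-y^2+(1+y)^2=2(1+y).\qedhere
\]
\end{proof}

\subsection{Construction of the domain}

By \eqref{eq:bad-range}, there is $a_0>0$ with $\pi/2+(m-1)\arctan a_0=\Theta$. Choose $0<b<a<a_0$, with $b$ so close to $a_0$ that
\begin{equation}\label{eq:ab}
\frac\pi2+(m-1)\arctan a<\Theta<\frac\pi2+\arctan(2b)+(m-2)\arctan b .
\end{equation}
Since $b<a$, we can choose $r\in(0,1)$ with $2b<a(1+r)$, and then $\gamma>0$ with
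\begin{equation}\label{eq:gap}
b(1-r+\gamma)<\frac a2(1-r^2).
\end{equation}
Define
\[
W=\frac b2\Bigl(|z|^2+z_1^2-2(1+y)+\gamma(y^2-2)-\Lambda|X|^2\Bigr).
\]
By Lemma~\ref{lem:section}, $W\leq-b\gamma/2$ on $K\cap\{X=0\}$. Since $K$ is compact, we can fix $\Lambda>0$ so large that $W<0$ on all of $K$. Next fix a smooth bounded uniformly convex domain $\mathcal O\supset K$, so close to $K$ that
\begin{equation}\label{eq:W-sign}
W<0\qquad\text{on }\overline{\mathcal O}.
\end{equation}
Finally, put
\[
W_\pm=\frac a2\Bigl(|z|^2-1+\Lambda'(y\mp z_1)^2+\Lambda'|X\mp e|^2\Bigr).
\]
The ellipsoids $\{W_\pm\leq0\}$ shrink to $D_\pm\subset\mathcal O$ as $\Lambda'\to\infty$. Fix $\Lambda'$ so large that
\begin{equation}\label{eq:Wpm-sign}
W_\pm>0\qquad\text{on }\partial\mathcal O .
\end{equation}

All these choices are now fixed. For $\varepsilon>0$, let
\[
S_\varepsilon(X,y,z)=(\varepsilon X,y/\varepsilon,z),\qquad\Omega_\varepsilon=S_\varepsilon^{-1}(\mathcal O).
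\]
As an invertible linear image of $\mathcal O$, the domain $\Omega_\varepsilon$ is smooth, bounded and uniformly convex. Let $u_\varepsilon$ solve \eqref{eq:main} on $\Omega_\varepsilon$, and set $U_\varepsilon=u_\varepsilon\circ S_\varepsilon^{-1}$.

\subsection{Comparison with the quadratic barriers}

\begin{lemma}\label{lem:barriers}
For all sufficiently small $\varepsilon>0$,
\[
W\leq U_\varepsilon\leq\min\{W_+,W_-\}\qquad\text{in }\mathcal O .
\]
\end{lemma}

\begin{proof}
The Hessians of $W\circ S_\varepsilon$ and $W_\pm\circ S_\varepsilon$ are constant and block diagonal with respect to the slow and fast coordinates. Their slow blocks are $O(\varepsilon^2)$. By \eqref{eq:lipschitz} and \eqref{eq:fast}, their phases equal those of the fast blocks up to $O(\varepsilon^2)$.

The fast block for $W$ is $\diag(b\gamma\varepsilon^{-2},2b,b,\dots,b)$. Hence, by \eqref{eq:ab},
\[
\lim_{\varepsilon\to0}F\bigl(D^2(W\circ S_\varepsilon)\bigr)=\frac\pi2+\arctan(2b)+(m-2)\arctan b>\Theta .
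\]
The fast block for $W_\pm$ is $\diag(0,a,\dots,a)$ plus a positive semidefinite matrix of rank one. By interlacing, at most one of its eigenvalues exceeds $a$. For small $\varepsilon$, \eqref{eq:ab} therefore gives
\[
F\bigl(D^2(W_\pm\circ S_\varepsilon)\bigr)\leq\frac\pi2+(m-1)\arctan a+O(\varepsilon^2)<\Theta .
\]
Thus $W\circ S_\varepsilon$ is a subsolution and $W_\pm\circ S_\varepsilon$ are supersolutions. The lemma follows from \eqref{eq:W-sign}, \eqref{eq:Wpm-sign} and Theorem~\ref{thm:HL}.
\end{proof}

\subsection{Completion of the classification}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Fix $\varepsilon$ as in Lemma~\ref{lem:barriers}. With $e_1$ the first coordinate vector of $\R^{m-1}$, consider
\[
q_\pm=(\pm e,-r,\mp re_1)\in D_\pm,\qquad q_0=\frac{q_++q_-}2=(0,-r,0).
\]
The barriers give
\[
U_\varepsilon(q_\pm)\leq W_\pm(q_\pm)=-\frac a2(1-r^2),
\qquad
U_\varepsilon(q_0)\geq W(q_0)\geq-b(1-r+\gamma).
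\]
By \eqref{eq:gap}, there is a number $c$ with $U_\varepsilon(q_\pm)<c<U_\varepsilon(q_0)$. Hence $\{U_\varepsilon<c\}$ is not convex. Since $S_\varepsilon$ is linear and invertible, neither is $\{u_\varepsilon<c\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classification}]
Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{thm:failure}. If $\Theta\leq\pi/2$, then (2) follows from Theorem~\ref{thm:convex}. It remains to consider the real case with $\Theta\geq(n-1)\pi/2$. Every matrix $H$ with $\vartheta(H)\geq\Theta$ is then positive definite. Thus $D^2u\geq0$ in the viscosity sense, and $u$ is convex; see \cite{ALL,HL09}. Since $s\mapsto-\sqrt{-s}$ is increasing and convex, (2) follows.
\end{proof}

\begin{remark}
The domains $\Omega_\varepsilon$ are very eccentric, so Theorem~\ref{thm:failure} leaves room for positive results under pinching assumptions on the boundary. It also does not decide whether the integrated inequality \eqref{eq:bm} holds for $\Theta>\pi/2$. For the subcritical phases covered by Theorem~\ref{thm:convex}, we do not know whether the solution of \eqref{eq:main} is always smooth.
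\end{remark}

\end{document}
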